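\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\kb}{\overline{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Lifting wild residual monodromy\\ over a $p$-adic field}
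\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a $p$-adic field. We prove that every semilinear mod $p$ representation of $\Gal(\Kb/K)$ is the reduction of a Galois stable lattice of $\Kb^n$, and we solve the same lifting problem for all split reductive groups. Nothing is assumed about $p$ or about the ramification. It follows that every residual action occurs among the wild Galois fixed points of a Bruhat--Tits building, and that the semilinear local lifting problem is solvable to any finite order.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $K$ be a field of characteristic $0$, complete for a discrete valuation, with ring of integers $R$ and perfect residue field $k$ of characteristic $p>0$. Let $\Rb$ be the ring of integers of an algebraic closure $\Kb$, let $\m$ be its maximal ideal and $G_K:=\Gal(\Kb/K)$. If an object defined over $K$ has a Galois stable model over $\Rb$, then $G_K$ acts on the special fiber of this model. We call this action the \textsl{residual monodromy}. The best known instance is the action on the stable reduction of a curve, where Lehr and Matignon \cite{LM} showed that wild inertia can act through very large $p$-groups. The inverse problem asks which actions in characteristic $p$ arise in this way, the field $K$ being given.

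This article solves the problem for vector spaces and, more generally, for torsors under a split reductive group $H/R$. For $X\in \GL_n(\Kb)$, the lattice $X\Rb^n$ is Galois stable exactly when all the matrices $X^{-1}\sigma(X)$ are in $\GL_n(\Rb)$, and the residual monodromy is then their reduction. So the question is whether the map
\begin{equation}\label{red}
H^1(G_K,H(\Rb))\longrightarrow H^1(G_K,H(\kb))
\end{equation}
is surjective. Here and below, cocycles are locally constant.

\begin{thm}\label{thm1}
Let $H$ be a split reductive group over $R$. Every cocycle $\rho:G_K\to H(\kb)$ is the reduction of a cocycle $G_K\to H(\Rb)$. If $H=\GL_n$, or if $k$ is algebraically closed, there exists $X\in H(\Kb)$ such that
\[ X^{-1}\sigma(X)\in H(\Rb)\quad\text{and}\quad X^{-1}\sigma(X)\equiv\rho(\sigma) \bmod \m \quad\text{for all }\sigma\in G_K. \]
\end{thm}

In equal characteristic \eqref{red} has a section, because $\kb\subset\Rb$. In mixed characteristic the tame case is classical, and it is to our knowledge the only general case that was known. The wild case does not follow from the existence of linear lifts, such as the crystalline lifts of Emerton and Gee \cite{EG}. Indeed a linear lift of the form $X^{-1}\sigma(X)$ has finite image, whereas already $(\Z/p\Z)^4\subset\GL_2(\overline{\F}_p)$ is not a quotient of a finite subgroup of $\GL_2(\Kb)$. Nor does it follow from a vanishing of obstruction groups: we shall see that $H^2(G_K,\m)$ can be nonzero and that \eqref{red} need not be surjective for the additive group.

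Theorem \ref{thm1} has a more precise form in terms of buildings. Let $\cB_L$ be the extended Bruhat--Tits building of $H$ over a finite extension $L/K$ and let $\cB$ be the union of the $\cB_L$. When $L/K$ is Galois and tame, $\cB_K$ is the set of Galois fixed points of $\cB_L$ (Rousseau \cite{Ro}, see also \cite{Pr}). When $L/K$ is wild there may be further fixed points (\cite{Ti} 2.6). Let $o\in\cB_K$ be a point with stabilizer $H(\Rb)$. The point $X\cdot o$ is Galois fixed if and only if $X^{-1}\sigma(X)\in H(\Rb)$ for all $\sigma$, so it has a residual monodromy, well defined up to equivalence. It turns out that all possible behaviours occur near every rational point:

\begin{thm}\label{thm2}
Assume that $k$ is algebraically closed and let $\rho:G_K\to H(k)$ be a homomorphism with open kernel. Then every point of $\cB_K$ is a limit of Galois fixed points $X\cdot o\in\cB$ with residual monodromy $\rho$.
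\end{thm}

In section \ref{sec:main} we prove a lifting theorem for groups whose unipotent part is contracted by a cocharacter. The idea is to twist by this cocharacter evaluated at an element whose valuation is very close to an irrational number. Around an irrational valuation, thin slices of $\Kb$ have almost no Galois cohomology in degree one, and this is enough to cross finitely many central extensions. The statement on thin slices is derived from Tate's method \cite{Ta} and from the basis that Sen \cite{Sen} introduced to compute the cohomology of the integers in a cyclic extension.

In section \ref{sec:appl} we deduce Theorems \ref{thm1} and \ref{thm2} and we turn to non linear actions. Many wild actions of finite groups on $\kb[[t]]$ do not lift to characteristic $0$ (see \cite{CGH}). If the lift is allowed to be semilinear, there is no obstruction at any finite order:

\begin{prop}\label{propjets}
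Let $d,N\geq1$. Every semilinear action of $G_K$, with open stabilizers, on the $\kb$-algebra $\kb[t_1,\dots,t_d]/(t_1,\dots,t_d)^{N+1}$ lifts to a semilinear action, with open stabilizers, on the $\Rb$-algebra $\Rb[t_1,\dots,t_d]/(t_1,\dots,t_d)^{N+1}$.
\end{prop}

We also realize every finite Galois action on the affine plane over $k=\kb$. We do not settle the inverse problem for stable curves. That would require lifting to infinite order, and our lifts depend on $N$.

\section{Background.}
\label{sec:back}

\noindent\textbf{Notations.} We fix a uniformizer $\pi$ of $K$. The valuation $v$ of $\Kb$ is normalized by $v(\pi)=1$, and $e:=v(p)$. The ring of integers of an algebraic extension $L/K$ is written $R_L$. For $b\in\R$ we put
\[ I_b:=\{x\in\Kb \mid v(x)\geq b\},\qquad I_b^+:=\{x\in\Kb \mid v(x)>b\}. \]
These are $G_K$-modules and $I_0^+=\m$. The cocycle relation is $c(\sigma\tau)=c(\sigma)\,\sigma(c(\tau))$. A cocycle is \textsl{tame} if it is trivial on the wild inertia group.\\

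1. \textit{Ramified $\Z_p$-extensions.} The field $K$ has a totally ramified $\Z_p$-extension. Indeed, the logarithm of the cyclotomic character is a homomorphism $\chi:G_K\to\Z_p$ mapping the inertia group onto some $p^h\Z_p$. Since $H^2(G_k,\Z/p\Z)=0$, the unramified character $\chi \bmod p^h$ lifts to an unramified character $\chi':G_K\to\Z_p$, and $p^{-h}(\chi-\chi')$ maps the inertia group onto $\Z_p$.

We fix such an extension $K_\infty=\bigcup K_n$, with $[K_n:K]=p^n$, and a topological generator $\gamma$ of its Galois group. The upper ramification breaks $u_0<u_1<\dots$ are integers by the Hasse--Arf theorem. We will use the following results (\cite{Ta} \S 3.1 and \S 3.2 Proposition 9, see also \cite{Wy} for the first one).

\begin{thm}[Tate]\label{tate}
\begin{enumerate}
\item For $j$ large enough, $u_{j+1}=u_j+e$.
\item For every finite extension $F/K_\infty$ and every $\epsilon>0$, there exists $\alpha\in F$ such that $\Tr_{F/K_\infty}(\alpha)=1$ and $v(\alpha)\geq-\epsilon$.
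\end{enumerate}
\end{thm}

The lower breaks of $K_n/K$ are $i_0,\dots,i_{n-1}$, where (\cite{Ser} IV \S 3)
\[ i_j=u_0+p(u_1-u_0)+\dots+p^j(u_j-u_{j-1}). \]
Set $\theta:=ep/(p-1)$. For $j$ large, $i_{j+1}-i_j=\theta(p^{j+1}-p^j)$. Hence there is a constant $C$ such that
\begin{equation}\label{breaks}
|i_j-\theta p^j|\leq C \quad\text{and}\quad i_{j'}\equiv i_j \bmod p^{j+1}\qquad\text{for all } j'\geq j\geq0.
\end{equation}

The next lemma is due to Sen \cite{Sen}. We include the proof, which is short.

\begin{lem}\label{sen}
Let $n\geq1$. For $1\leq q<p^n$ there exists $x_q\in K_n$ such that
\[ p^n v(x_q)=q,\qquad p^n v(\gamma x_q-x_q)=q+i_{\ord_p(q)}. \]
The $p^n-1$ integers $q+i_{\ord_p(q)}$, together with $i_{n-1}$, represent all the classes modulo $p^n$.
\end{lem}

\begin{proof}
Let $\pi_n$ be a uniformizer of $K_n$ and $x_q:=\prod_{l=0}^{q-1}\gamma^l(\pi_n)$. Then $\gamma x_q/x_q=\gamma^q(\pi_n)/\pi_n$, which gives the valuations. We check that the $p^n$ integers of the statement are pairwise incongruent. This is clear for two indices $q\neq q'$ of the same $p$-adic order. If $j=\ord_p(q)<\ord_p(q')$, then by \eqref{breaks} the difference of the corresponding integers has $p$-adic order $j<n$. For the same reason $q+i_j-i_{n-1}$ has $p$-adic order $j$.
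\end{proof}

2. \textit{Tame cocycles.} The two assertions below are well known.

\begin{lem}\label{tame}
Let $\cL$ be a smooth affine group scheme over $R$.
\begin{enumerate}
\item Every tame cocycle $G_K\to\cL(\kb)$ lifts to a tame cocycle $\ell:G_K\to\cL(\Rb)$.
\item Let $\ell:G_K\to\cL(\Rb)$ be a tame cocycle and $V$ a free $R$-module of finite rank on which $\cL$ acts linearly. There exist a basis $(e_j)$ of $V\otimes\Rb$ and elements $t_j\in\Kb^\times$ such that
\[ \ell(\sigma)\,\sigma(e_j)=\frac{\sigma(t_j)}{t_j}\,e_j\quad\text{for all }\sigma\in G_K. \]
\end{enumerate}
\end{lem}

\begin{proof}
In both cases the given cocycle comes from $\Gal(K'/K)$, where $K'=K^{u}(\varpi)$, $\varpi^m=\pi$, $p\nmid m$, and $K^{u}/K$ is a finite unramified Galois extension containing the $m$-th roots of unity. Let $k'$ be the residue field of $K'$.

\textit{1.} By smoothness, the obstruction to lifting a cocycle from $R_{K'}/\varpi^n$ to $R_{K'}/\varpi^{n+1}$ lies in $H^2(\Gal(K'/K),W)$, where $W$ is a $k'$-vector space with a semilinear action. This group vanishes, since the inertia group has order prime to $p$ and semilinear representations of $\Gal(k'/k)$ have no higher cohomology. One concludes by completeness of $R_{K'}$.

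\textit{2.} Let $\sigma$ act on $\Lambda:=V\otimes R_{K'}$ by $x\mapsto\ell(\sigma)\sigma(x)$. Then $\Lambda=\bigoplus_{h=0}^{m-1}\Lambda_h$, where an element $\tau$ of the inertia group acts on the $R_{K^u}$-module $\Lambda_h$ by $(\tau(\varpi)/\varpi)^h$. Each $\Lambda_h$ is stable under $\Gal(K'/K(\varpi))\simeq\Gal(K^u/K)$, so by unramified descent it is generated by invariants of this group. Such an invariant is multiplied by $\sigma(\varpi^h)/\varpi^h$ under any $\sigma\in\Gal(K'/K)$. These vectors generate $\Lambda$, and Nakayama's lemma extracts a basis from them.
\end{proof}

3. \textit{Contracted groups.} The following class of groups contains the standard parabolic subgroups of split reductive groups, as well as groups of jets.

\begin{defi}
A \textsl{contracted group} is a semidirect product $\cP=\cU\rtimes\cL$ of smooth affine group schemes over $R$, endowed with a central cocharacter $\mu:\mathbb{G}_m\to\cL$ and with coordinates $\cU=\Spec R[f_1,\dots,f_M]\simeq\A^M_R$ such that
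\[ f_j(\mu(c)\,u\,\mu(c)^{-1})=c^{w_j}f_j(u) \]
for some integers $w_j\geq1$, called the \textsl{weights}.
\end{defi}

Let $N\geq1$ be an upper bound for the weights. The functions $f_j(uu')$, $f_j(u^{-1})$ and $f_j(lul^{-1})$, for $l\in\cL$, are polynomials in the coordinates of $u$ and $u'$ which are homogeneous of weight $w_j$. In particular they have degree at most $N$, and
\begin{equation}\label{law}
f_j(uu')=f_j(u)+f_j(u')+S_j(u,u'),
\end{equation}
where each monomial of $S_j$ involves both $u$ and $u'$, hence only coordinates of weight less than $w_j$.

It follows that the coordinates of weight at most $i$ define an $\cL$-equivariant quotient group $Q_i$ of $\cU$, with $Q_0=1$ and $Q_N=\cU$. By \eqref{law}, the kernel of $Q_i\to Q_{i-1}$ is central in $Q_i$, and multiplying by one of its elements amounts to adding coordinates. This kernel is thus the vector group of a free $R$-module $V_i$. By homogeneity $\cL$ acts linearly on $V_i$, and $\mu(c)$ acts by $c^i$.

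\begin{defi}
The \textsl{defect} $d(u)$ of $u\in Q_i(\Kb)$ is the least real number $d\geq0$ such that all the coordinates of $u$ lie in $I_{-d}$.
\end{defi}

The defect is Galois invariant. The bound on the degrees gives, for $l\in\cL(\Rb)$,
\begin{equation}\label{defect}
d(uu')\leq N\max(d(u),d(u')),\quad d(u^{-1})\leq Nd(u),\quad d(lul^{-1})\leq Nd(u).
\end{equation}

4. \textit{Unipotent subgroups of reductive groups.} We will need the theorem of Borel and Tits (\cite{BT} \S 3, see also \cite{Hu} 30.3 and 30.4).

\begin{thm}\label{boreltits}
Let $H$ be a connected reductive group over $\kb$ and $S\subset H(\kb)$ a finite $p$-group. There exists a parabolic subgroup $P(S)$ whose unipotent radical contains $S$ and which is preserved by every semilinear automorphism of $H$ that preserves $S$.
\end{thm}

\noindent\textbf{Remark :} The group $P(S)$ is obtained from $S$ by repeatedly taking normalizers and unipotent radicals. These operations commute with semilinear automorphisms, whence the last assertion.

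\section{Lifting cocycles of contracted groups.}
\label{sec:main}

\noindent\textbf{Notations.} Throughout this section $\cP=\cU\rtimes\cL$ is a contracted group and $\rho:G_K\to\cP(\kb)$ is a cocycle. We write $\rho(\sigma)=\rho_{\cU}(\sigma)\rho_{\cL}(\sigma)$ and we assume that the cocycle $\rho_{\cL}$ is tame. We fix a tame lift $\ell:G_K\to\cL(\Rb)$ of $\rho_{\cL}$, which exists by Lemma \ref{tame}. For each $r=n/p^h\in\Z[1/p]$ we choose $a_r\in\Kb$ with $a_r^{p^h}=\pi^n$. Then $v(a_r)=r$ and $\sigma(a_r)/a_r$ is a root of unity of $p$-power order, so
\begin{equation}\label{ar}
\sigma(a_r)/a_r\equiv1 \bmod\m.
\end{equation}

\begin{thm}\label{main}
Let $r_0$ be an irrational real number and $\eta>0$. For every $r\in\Z[1/p]$ close enough to $r_0$ there exists $u\in\cU(\Kb)$ with $d(u)\leq\eta$ such that, for $Y:=\mu(a_r)u$, the cocycle
\[ \sigma\longmapsto Y^{-1}\ell(\sigma)\,\sigma(Y) \]
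has values in $\cP(\Rb)$ and reduces to $\rho$.
\end{thm}

\begin{proof}
There are five steps. The first two concern the additive group and show where irrationality is used.\\

\noindent\textbf{Step I :} \textsl{Let $s$ be irrational and $\eta>0$. There exists $0<\delta\leq\eta$ with the following property. For every $y\in K_\infty$ with $v(y)\geq s-\delta$, there exists $x\in K_\infty$ such that}
\[ v(x)\geq s-\eta\quad\text{and}\quad v(y-(\gamma x-x))>s+\delta. \]
Choose $m\geq1$ such that $\theta p^{-m}\leq\eta/4$ and put $\Sigma:=\frac{1}{(p-1)p^m}\Z$. As $s\notin\Sigma$, we may choose $0<\delta\leq\eta/4$ such that the distance from $s$ to $\Sigma$ exceeds $2\delta$. Given $y$, take $n>m$ such that $y\in K_n$ and $Cp^{-n}\leq\delta$.

If $v(y)>s+\delta$ we take $x=0$, so assume that $|v(y)-s|\leq\delta$. By Lemma \ref{sen},
\[ v(y)\equiv\frac{q+i_j}{p^n} \bmod\Z, \]
where either $1\leq q<p^n$ and $j=\ord_p(q)$, or $q=0$ and $j=n-1$. Suppose that $j\geq n-m$. Then $(q+\theta p^j)/p^n\in\Sigma$, and \eqref{breaks} shows that $v(y)$ is within $\delta$ of $\Sigma$. This contradicts the choice of $\delta$. Therefore $j<n-m$, so that $q\neq0$ and
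\[ i_j/p^n\leq\theta p^{-m}+\delta\leq\eta/2. \]
Since $K_n/K$ is totally ramified, there exists $c\in K$ such that $y':=y-(\gamma-1)(cx_q)$ satisfies $v(y')>v(y)$. Moreover
\[ v(cx_q)=v(y)-i_j/p^n\geq s-\eta. \]
We repeat the argument with $y'\in K_n$. Valuations in $K_n$ being discrete, we pass $s+\delta$ after finitely many rounds, and $x$ is the sum of the elements $cx_q$ that were used.\\

\noindent\textbf{Step II :} \textsl{Let $s$ be irrational and $\eta>0$. There exists $0<\delta\leq\eta$ with the following property. Let $|b-s|\leq\delta$ and let $z:G_K\to I_{s-\delta}$ be a locally constant map which is a cocycle modulo $I_b^+$. Then there exists $x\in I_{s-\eta}$ such that}
\[ z(\sigma)\equiv\sigma x-x \bmod I_b^+\quad\text{for all }\sigma\in G_K. \]
Let $\delta_0$ be given by \textbf{Step I} and put $\delta:=\delta_0/2$. Choose a finite Galois extension $L/K$ containing the values of $z$ and such that $z(\sigma)$ depends only on $\sigma|_L$. Let $F:=LK_\infty$ and $\Delta:=\Gal(F/K_\infty)$. We view $z$ as a map on $\Gal(F/K)$. As $z(\sigma\tau)-z(\sigma)-\sigma z(\tau)$ takes finitely many values, $z$ is a cocycle modulo $I_{b'}$ for some $b'>b$. Fix $0<\epsilon\leq\delta$ such that $b'-2\epsilon>b$. By Theorem \ref{tate} there exists $\alpha\in F$ with $\sum_{h\in\Delta}h(\alpha)=1$ and $v(\alpha)\geq-\epsilon$. Set
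\[ x_1:=-\sum_{h\in\Delta}z(h)\,h(\alpha)\in I_{s-2\delta}. \]
For $g\in\Delta$ one has $gz(h)\equiv z(gh)-z(g) \bmod I_{b'}$, hence $gx_1\equiv x_1+z(g) \bmod I_{b'-\epsilon}$. So $z_1(\sigma):=z(\sigma)-(\sigma x_1-x_1)$ has values in $I_{s-2\delta}$, is a cocycle modulo $I_{b'}$, and maps $\Delta$ into $I_{b'-\epsilon}$.

Let $\tilde\gamma\in\Gal(F/K)$ be a lift of $\gamma$ and $y_0:=z_1(\tilde\gamma)$. For $h\in\Delta$, write $h\tilde\gamma=\tilde\gamma h'$ with $h'\in\Delta$. The cocycle relation gives $hy_0\equiv y_0 \bmod I_{b'-\epsilon}$. Thus $y:=\Tr_{F/K_\infty}(\alpha y_0)\in K_\infty$ satisfies
\[ y-y_0=\sum_{h\in\Delta}h(\alpha)(hy_0-y_0)\in I_{b'-2\epsilon}\subset I_b^+. \]
In particular $v(y)\geq s-\delta_0$. By \textbf{Step I} there exists $x_2\in K_\infty\cap I_{s-\eta}$ with $y\equiv\gamma x_2-x_2 \bmod I_b^+$. Modulo $I_b^+$, the map $\sigma\mapsto z_1(\sigma)-(\sigma x_2-x_2)$ is a locally constant cocycle which vanishes on $\Delta$ and at $\tilde\gamma$. The zeros of such a cocycle form a closed subgroup, so it vanishes on $\Gal(F/K)$. We take $x:=x_1+x_2$.\\

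We now twist the Galois action on $\cU$. For $r\in\Z[1/p]$ put
\[ b_r(\sigma):=\ell(\sigma)\,\mu\big(\sigma(a_r)/a_r\big)\in\cL(\Rb),\qquad \sigma\star u:=b_r(\sigma)\,\sigma(u)\,b_r(\sigma)^{-1}. \]
Since $\mu$ is central, $b_r$ is a cocycle. So $\star$ is an action of $G_K$ on each group $Q_i(\Kb)$, which depends on $r$ and preserves $Q_i(\Rb)$. By \eqref{ar}, $b_r$ reduces to $\rho_{\cL}$. Hence the induced action on $Q_i(\kb)$ does not depend on $r$, and the image $\rho_i$ of $\rho_{\cU}$ in $Q_i(\kb)$ is a cocycle for this action.\\

\noindent\textbf{Step III :} \textsl{Let $1\leq i\leq N$ and $\eta>0$. There exists $\delta>0$ with the following property. Let $|r-r_0|\leq\delta$ and let $z:G_K\to V_i\otimes I_{-\delta}$ be a locally constant map which is a $\star$-cocycle modulo $V_i\otimes\m$. Then there exists $x\in V_i\otimes I_{-\eta}$ such that}
\[ z(\sigma)\equiv\sigma\star x-x \bmod V_i\otimes\m\quad\text{for all }\sigma\in G_K. \]
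Apply Lemma \ref{tame} to $V_i$. The resulting $e_j$ and $t_j$ do not depend on $r$. As $\mu$ acts on $V_i$ with weight $i$, the map
\[ \sum_j x_je_j\longmapsto (t_j\,a_r^i\,x_j)_j \]
transforms the action $\star$ on $V_i\otimes\Kb$ into the usual action on a power of $\Kb$. It sends $V_i\otimes\m$ onto $\prod_jI_{b_j}^+$, where $b_j:=v(t_j)+ir$. The numbers $s_j:=v(t_j)+ir_0$ are irrational, because $i\neq0$ and $v(t_j)\in\Q$.

Let $\delta_j\leq\eta/2$ be given by \textbf{Step II} for $s_j$ and $\eta/2$, and choose $\delta$ with $(i+1)\delta\leq\delta_j$ for all $j$. Then $|b_j-s_j|\leq\delta_j$, and the $j$-th component of $z$ has valuation at least $b_j-\delta\geq s_j-\delta_j$. Modulo $I_{b_j}^+$, this component is therefore the coboundary of an element of valuation at least $s_j-\eta/2\geq b_j-\eta$. These elements are the components of the required $x$.\\

\noindent\textbf{Step IV :} \textsl{Let $0\leq i\leq N$ and $\eta>0$. For every $r\in\Z[1/p]$ close enough to $r_0$, there exists $u\in Q_i(\Kb)$ with $d(u)\leq\eta$ such that $u^{-1}(\sigma\star u)$ lies in $Q_i(\Rb)$ and reduces to $\rho_i(\sigma)$, for all $\sigma\in G_K$.}

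\noindent We argue by induction on $i$, for all $\eta$ at once. The case $i=0$ is trivial. Let $i\geq1$, let $\delta$ be given by \textbf{Step III} for $i$ and $\eta$, and put $\eta':=\min(\eta,\delta/N^2)$. We take $r$ such that $|r-r_0|\leq\delta$ and such that the assertion for $i-1$ and $\eta'$ holds. Let $u'\in Q_{i-1}(\Kb)$ be the element that it provides.

Let $\tilde u\in Q_i(\Kb)$ be the lift of $u'$ whose coordinates of weight $i$ are zero, and put $c(\sigma):=\tilde u^{-1}(\sigma\star\tilde u)$. This is a $\star$-cocycle and, by \eqref{defect},
\[ d(c(\sigma))\leq N^2\eta'\leq\delta. \]
The coordinates of weight less than $i$ of $c(\sigma)$ are integral and reduce to those of $\rho_i(\sigma)$. We keep them, and we replace the coordinates of weight $i$ by locally constant lifts of those of $\rho_i(\sigma)$. This defines $g(\sigma)\in Q_i(\Rb)$ reducing to $\rho_i(\sigma)$, such that
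\[ c(\sigma)=g(\sigma)z(\sigma)\quad\text{with}\quad z(\sigma)\in V_i\otimes I_{-\delta}. \]
Since $c$ is a cocycle and $V_i$ is central,
\[ z(\sigma)+\sigma\star z(\tau)-z(\sigma\tau)=\big(g(\sigma)\,(\sigma\star g(\tau))\big)^{-1}g(\sigma\tau). \]
The right hand side is integral and reduces to $1$, because $\rho_i$ is a cocycle. So $z$ is a $\star$-cocycle modulo $V_i\otimes\m$. Let $x$ be given by \textbf{Step III} and put $u:=\tilde u\,x^{-1}$. The coordinates of $u$ are those of $u'$ and those of $-x$, so $d(u)\leq\eta$. Finally
\[ u^{-1}(\sigma\star u)=g(\sigma)\cdot\big(z(\sigma)-\sigma\star x+x\big), \]
and the second factor is in $V_i\otimes\m$. This proves the assertion for $i$.\\

\noindent\textbf{Step V :} \textsl{End of the proof.}

\noindent Let $u\in\cU(\Kb)$ be given by \textbf{Step IV} for $i=N$ and let $Y=\mu(a_r)u$. As $\mu$ is central in $\cL$,
\[ Y^{-1}\ell(\sigma)\,\sigma(Y)=u^{-1}b_r(\sigma)\,\sigma(u)=u^{-1}(\sigma\star u)\cdot b_r(\sigma). \]
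This element lies in $\cP(\Rb)$ and reduces to $\rho_{\cU}(\sigma)\rho_{\cL}(\sigma)=\rho(\sigma)$.
\end{proof}

\noindent\textbf{Remark :} Suppose that $\ell(\sigma)=Z^{-1}\sigma(Z)$ with $Z\in\cL(\Kb)$. Then the cocycle of Theorem \ref{main} is $X^{-1}\sigma(X)$ for $X:=Z\mu(a_r)u$. By Hilbert's Theorem 90, this always applies when $\cL$ is a product of general linear groups.

\section{Residual monodromy of lattices, buildings and discs.}
\label{sec:appl}

We apply Theorem \ref{main} to three kinds of groups, and then show that it has no analogue without the cocharacter.\\

\noindent\textbf{Notations.} Let $H/R$ be a split reductive group, $T$ a split maximal torus and $B=U\rtimes T$ a Borel subgroup. A standard parabolic subgroup is attached to a dominant cocharacter $\mu$, which is central in its Levi factor. Its unipotent radical is, as a scheme, the product of the root groups $U_\alpha$ with $\langle\alpha,\mu\rangle\geq1$. It is therefore a contracted group.\\

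\textit{Reductive groups :}

\begin{proof}[Proof of Theorem \ref{thm1}]
The map $H(\Rb)\to H(\kb)$ is surjective, so we are free to replace $\rho$ by a cohomologous cocycle. The restriction of $\rho$ to the inertia group is a homomorphism, and the image $S$ of the wild inertia group is a finite $p$-group. For $\sigma\in G_K$ and $\tau$ in the inertia group, the cocycle relation gives
\[ \rho(\sigma)\,\sigma(\rho(\tau))\,\rho(\sigma)^{-1}=\rho(\sigma\tau\sigma^{-1}). \]
So the semilinear automorphisms $x\mapsto\rho(\sigma)\sigma(x)\rho(\sigma)^{-1}$ preserve $S$. By Theorem \ref{boreltits} they preserve $P(S)$. After replacing $\rho(\sigma)$ by $g^{-1}\rho(\sigma)\sigma(g)$ for a suitable $g\in H(\kb)$, we may assume that $P(S)=\cP_{\kb}$ for a standard parabolic subgroup $\cP=\cU\rtimes\cL$. This group is Galois stable and is its own normalizer, so $\rho$ has values in $\cP(\kb)$. As $S\subset\cU(\kb)$, the cocycle $\rho_{\cL}$ is tame. Theorem \ref{main} now provides a lift of $\rho$.

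For $H=\GL_n$ this lift is of the form $X^{-1}\sigma(X)$ by Hilbert's Theorem 90. For $k=\kb$, the element $X$ is constructed in the next proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use the following standard facts (see \cite{Ti}). With metrics normalized by $v$, the buildings $\cB_L$ have the common apartment $A=X_*(T)\otimes\R$, with origin $o$. For a cocharacter $\nu$, the element $\nu(c)$ acts on $A$ by the translation $-v(c)\nu$. The element of $U_\alpha$ with coordinate $c$ fixes the points $y\in A$ such that $\alpha(y)+v(c)\geq0$.

Multiplying $X$ on the right by an element of $H(R)$ conjugates its cocycle and does not change $X\cdot o$, so we may conjugate $\rho$. As above we may assume that $\rho$ has values in $\cP(k)$ and that $\rho_{\cL}$ is tame. Since $k=\kb$, the image of $\rho_{\cL}$ is cyclic, hence lies in a Borel subgroup of $\cL_k$. After a further conjugation $\rho$ has values in $B(k)$. Its projection to $T(k)$ has order $m$ prime to $p$. It thus lifts to
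\[ \ell(\sigma)=\nu\big(\sigma(\varpi)/\varpi\big),\quad\text{where }\varpi^m=\pi\text{ and }\nu\in X_*(T). \]

Let $y\in\cB_K$. Multiplying $X$ on the left by an element of $H(K)$ does not change its cocycle. So we may assume that $y\in A$ and, translating by $X_*(T)$, that $-y-\nu/m$ is strictly dominant. This vector is a limit of vectors $r_0\mu$, with $\mu$ a strictly dominant cocharacter and $r_0$ irrational. For such a pair, Theorem \ref{main} applied to $B$ gives elements
\[ X=\nu(\varpi)\,\mu(a_r)\,u \]
such that $X^{-1}\sigma(X)$ is integral and reduces to $\rho$, with $|r-r_0|$ and $d(u)$ as small as we wish.

Fix $\xi\in A$ such that $\alpha(\xi)\geq1$ for all positive roots. Then $u$ fixes the point $d(u)\xi$, so the distance from $u\cdot o$ to $o$ is at most $2d(u)\|\xi\|$. Hence $X\cdot o$ is within $2d(u)\|\xi\|$ of the point $-\nu/m-r\mu$, which is arbitrarily close to $y$.
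\end{proof}

\textit{Groups of jets :}

\begin{proof}[Proof of Proposition \ref{propjets}]
Write $(t)$ for the ideal $(t_1,\dots,t_d)$. Let $\cP$ be the group scheme of automorphisms of $R[t_1,\dots,t_d]/(t)^{N+1}$ that preserve $(t)$. Then $\cP=\cU\rtimes\GL_d$, where $\cU$ consists of the automorphisms tangent to the identity. The coefficients of the monomials of degree $2,\dots,N$ in the images of the $t_j$ are coordinates on $\cU$. Let $\mu$ be the cocharacter of homotheties or its inverse, the sign being chosen so that a coefficient in degree $i+1$ has weight $i$. Then $\cP$ is a contracted group.

A semilinear action over $\kb$ preserves the maximal ideal $(t)$. It is therefore of the form $\sigma\mapsto\rho(\sigma)\circ\sigma$, where $\sigma$ acts on the coefficients and $\rho:G_K\to\cP(\kb)$ is a cocycle. The linear part of $\rho$ need not be tame, so we first shrink the group. By the proof of Theorem \ref{thm1}, after a linear change of variables the linear part has values in a standard parabolic subgroup $\cU'\rtimes\cL'$ of $\GL_d$, with cocharacter $\mu'$, and its projection to $\cL'$ is tame. Hence $\rho$ has values in
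\[ (\cU\rtimes\cU')\rtimes\cL'. \]
The cocharacter $c\mapsto\mu'(c)\mu(c)^n$ is central in $\cL'$. The coordinates of $\cU$ and of $\cU'$ are homogeneous for it, and their weights are all positive when $n$ is large. So this group is contracted, and Theorem \ref{main} lifts $\rho$ to a cocycle $c:G_K\to\cP(\Rb)$. The required action is $\sigma\mapsto c(\sigma)\circ\sigma$.
\end{proof}

\textit{Automorphisms of the plane :} Let $X$ be a polynomial automorphism of $\A^2_{\Kb}$ such that $X^{-1}\sigma(X)\in\Aut(\A^2_{\Rb})$ for all $\sigma$. The image under $X$ of the closed unit bidisc is then Galois stable, and the reduction of $X^{-1}\sigma(X)$ is its residual monodromy.

\begin{prop}
Assume that $k$ is algebraically closed. Every homomorphism $\rho:G_K\to\Aut(\A^2_k)$ with open kernel is the residual monodromy of such a bidisc.
\end{prop}

\begin{proof}
The group $\Aut(\A^2_k)$ is the amalgamated product of the affine group and of the triangular group \cite{vdK}. In particular each of its elements lifts to $\Aut(\A^2_R)$, so we may conjugate $\rho$. A finite subgroup of an amalgam is conjugate into one of the factors (\cite{Ser2} I 4.3). In the affine case, the linear part of $\rho$ can be made triangular, as in the proof of Theorem \ref{thm2}. So in both cases we may assume that, for some $n$, the image of $\rho$ lies in the group $\cP$ of the maps
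\[ (x,y)\longmapsto\Big(\alpha x+\beta,\ \alpha' y+\sum_{j=0}^n\beta_jx^j\Big). \]
One has $\cP=\cU\rtimes\mathbb{G}_m^2$, where $\cU$ is defined by $\alpha=\alpha'=1$. For the cocharacter $\mu(c):(x,y)\mapsto(cx,c^{n+1}y)$, the coordinate $\beta$ has weight $1$ and $\beta_j$ has weight $n+1-j$. So $\cP$ is contracted. The projection of $\rho$ to $(k^\times)^2$ is tame, and one concludes by Theorem \ref{main} and the remark following it.
\end{proof}

\textit{The additive group :} The twist by $\mu(a_r)$ cannot be avoided, even when $\rho$ has values in $\cU$. To see this we use the optimal form of Ax's lemma, due to Le Borgne \cite{LB}: if $K/\Q_p$ is finite and $x\in\Kb$ satisfies $v(\sigma x-x)\geq b$ for all $\sigma\in G_K$, then there exists $x_0\in K$ with $v(x-x_0)\geq b-e/(p-1)$.

\begin{prop}\label{ga}
Let $K/\Q_p$ be a finite extension containing a primitive $p$-th root of unity $\zeta$. Let $y^p=\pi$ and define $\kappa:G_K\to\F_p\subset\kb$ by $\sigma(y)=\zeta^{\kappa(\sigma)}y$. Then $\kappa$ does not lift to a cocycle with values in the additive group $\Rb$. In particular $H^2(G_K,\m)\neq0$.
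\end{prop}

\begin{proof}
Put $\lambda:=\zeta-1$, so that $v(\lambda)=e/(p-1)$. Since $H^1(G_K,\Kb)=0$, a lift would give $x\in\Kb$ with $\sigma x-x\in\Rb$ reducing to $\kappa(\sigma)$. By Le Borgne's theorem, after subtracting an element of $K$ from $x$ we have $\lambda x\in\Rb$. The residue of $\lambda x$ is Galois invariant, so after a second subtraction $\lambda x\in\m$. The unit $w:=1+\lambda x$ then satisfies
\[ \sigma(w)/w\equiv1+\lambda\kappa(\sigma)\equiv\sigma(y)/y \bmod\lambda\m. \]
Hence $z:=y/w$ satisfies $v(\sigma z-z)>v(z)+v(\lambda)$ for all $\sigma$. As $z$ has finitely many conjugates, the same theorem gives $z_0\in K$ with $v(z-z_0)>v(z)$. This is impossible, since $v(z)=1/p\notin\Z$. The last assertion follows from the exact sequence $0\to\m\to\Rb\to\kb\to0$.
\end{proof}

\noindent\textbf{Remark :} Proposition \ref{ga} shows that \textbf{Step II} can fail for $s=0$. This also explains why our method stops at finite order. All the multiples $r,2r,\dots,Nr$ have to stay away from certain rational numbers, whereas $r$ is itself rational. So $r$ must be changed when $N$ grows, and the lifts of Proposition \ref{propjets} do not form a compatible system. Whether every Galois action on $\kb[[t]]$ with finite image on inertia lifts to a semilinear action on $R_L[[t]]$ for some finite extension $L/K$, say when $k=\kb$, is left open.

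\end{document}
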